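# Spectacle cycles in every signature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Funke and Millson capped off modular symbols with nontrivial coefficients and proved that the resulting compact cycles are the Fourier coefficients of a modular form. We extend their theorem from signature (2,1) to every indefinite even lattice. In general the caps must have poles along isotropic hyperplanes. Once such poles are allowed, canonical caps always exist and their generating series is modular in compactly supported cohomology. When the rational Witt index equals the number of negative squares, we compute the series in closed form as a modular symbol with values in meromorphic Jacobi forms.

## 1. Introduction

Let $L$ be an even lattice of signature $(p,r)$ with $p,r\ge1$. Put $m=p+r$, $V=L\otimes\mathbb Q$ and $Q(x)=\frac12(x,x)$. Let $D$ be the space of negative $r$-planes in $V_{\mathbb R}$, and fix an orientation of its tautological bundle.

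Let $\Gamma_L$ be the torsion-free group of elements of $SO_0(V_{\mathbb R})$ that preserve $L$ and act trivially on $L^\vee/3L$. Let $\Gamma\subset\Gamma_L$ have finite index, and put $X=\Gamma\backslash D$. Our classes are canonical, so with rational coefficients they descend to other arithmetic groups.

A vector $x$ with $Q(x)>0$ defines $D_x=\{w\in D:w\perp x\}$. This submanifold has codimension $r$ and is cooriented as the zero set of the section $w\mapsto(x,\cdot)|_w$. It gives a cycle $C_x$ in $X$, usually noncompact. For $\mu\in L^\vee/L$ put $L_{n,\mu}=\{x\in L+\mu:Q(x)=n\}$.

We view $S=\operatorname{Sym}V$ as the ring of polynomial functions of $z\in V$ via $x\mapsto(x,z)$. Then $Q\in S^2$, and $\mathcal H_k=S^k/QS^{k-2}$ is the space of harmonic tensors. The special cycles with coefficients are
$$C_{n,\mu,[k]}=\sum_{x\in\Gamma\backslash L_{n,\mu}}C_x\otimes x^k\in H^r(X,\mathcal H_k).$$

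Write $\mathbf e(t)=e^{2\pi it}$ and $q=\mathbf e(\tau)$. Let $\mathrm{Mod}_w(\rho_L)$ be the space of holomorphic modular forms of weight $w$ for the Weil representation, and let $\mathcal E_2=1-24q-\cdots$ and $\mathcal E_4$ be the usual Eisenstein series.

### Previous results

Kudla–Millson [KM] for $k=0$, and Funke–Millson [FM06] in general, proved that the $C_{n,\mu,[k]}$ are the coefficients of a modular form of weight $k+m/2$ with values in $H^r(X,\mathcal H_k)$.

The main theorem of [FM11] lifts this to compactly supported cohomology when $V$ is isotropic of signature $(2,1)$ and $k\ge1$. It does so by attaching caps on the Borel–Serre boundary, which produces *spectacle cycles*. The closest further results known to me are these.

* Capped cycles on Hilbert modular surfaces are treated in [HZ, FM14].
* Regularized lifts in signature $(2,1)$, including $k=0$, are treated in [BFIL, AS]. A related lift on modular curves is evaluated on caps and modular symbols in [Br].
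* For signature $(p,2)$ and trivial coefficients, Bruinier–Zemel, García and Engel–Greer–Tayou treat special divisors on toroidal compactifications. See the survey [GT].
* In general signature, [FM13] computes the restriction of the generating series to the Borel–Serre boundary. It is in general nonzero, so caps with coefficients in $\mathcal H_k$ need not exist.

### New results

"Isotropic subspace" will mean a rational totally isotropic subspace. Let $R=\mathbb Z[L^\vee]$, with basis $e^x$. For an isotropic subspace $E$, possibly zero, put
$$R_E=R\big[(1-e^u)^{-1}:0\ne u\in E\cap L\big],\qquad S_E=S\big[u^{-1}:0\neq u\in E\big].$$
Inside the fraction fields put
$$\mathcal R=\sum_ER_E,\qquad \mathcal S=\sum_ES_E=\bigoplus_{k\in\mathbb Z}\mathcal S^k,\qquad \widetilde{\mathcal H}_k=\mathcal S^k/Q\mathcal S^{k-2}.$$
If $m\ge3$ then $Q$ is irreducible, so $\mathcal H_k\subset\widetilde{\mathcal H}_k$. Substituting $\exp(x)$ for $e^x$ and taking the part of degree $k$ gives equivariant maps $R_E\to S_E^k$ and $\mathcal R\to\mathcal S^k$, written $f\mapsto f^{(k)}$.

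**Theorem A.** *For every $L$ as above there are canonical classes $C^c_{n,\mu}\in H^r_c(X,\mathcal R)$, $n\ge0$, with the following properties.*

1. *For $n>0$, the class $C^c_{n,\mu}$ is dual to the cycle $\sum_{x\in\Gamma\backslash L_{n,\mu}}C_x\otimes e^x$, closed up by a cap on the Borel–Serre boundary. On the face attached to $E$, the cap has coefficients in $R_E$.*

2. *Put $\Theta_k=\sum_{n,\mu}(C^c_{n,\mu})^{(k)}q^n\mathfrak e_\mu$. Then $\Theta_k=0$ for $k<-r$, and for every $k$,*
$$\sum_{j\ge0}\frac1{j!}\Big(-\frac{\mathcal E_2Q}{12}\Big)^j\Theta_{k-2j}\ \in\ \mathrm{Mod}_{k+m/2}(\rho_L)\otimes H^r_c(X,\mathcal S^k).\tag{1}$$
*In particular, $\Theta_k$ is a holomorphic modular form of weight $k+m/2$ with values in $H_c^r(X,\widetilde{\mathcal H}_k)$.*

3. *The natural map $H^r_c(X,S)\to H^r(X,S)$ factors through a canonical graded map $H^r_c(X,\mathcal S)\to H^r(X,S)$ commuting with $Q$. For $n>0$ this map sends $k!\,(C^c_{n,\mu})^{(k)}$ to $\sum_xC_x\otimes x^k$.*

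By part 3, allowing poles loses none of the information in the uncapped classes. Theorem A therefore implies the modularity results of [KM, FM06] quoted above. Its proof does not use them.

Now suppose that $V$ has Witt index $r$. By Meyer's theorem this is automatic if $p\ge r+3$. A *frame* $F=(u_1,v_1,\dots,u_r,v_r)$ consists of primitive isotropic vectors of $L$, called its *vertices*, with $N_i=(u_i,v_i)>0$ and all other products zero. It defines a flat
$$D_F=\{\langle t_1u_1-t_1^{-1}v_1,\dots,t_ru_r-t_r^{-1}v_r\rangle:t\in(0,\infty)^r\},$$
oriented by $t$. A class in $H^r_c$ is determined by its values on flats (§6).

Let $\epsilon(F)=\pm1$ be the orientation sign of the basis $(u_i-v_i)_i$. Let $L_F$ be the positive definite lattice of vectors of $L$ orthogonal to all vertices. Put
$$\kappa_i=\frac1{1-e^{u_i/N_i}}+\frac1{1-e^{v_i/N_i}}-1+\sum_{\alpha,\beta\ge1}q^{\alpha\beta/N_i}\Big(e^{(\alpha u_i+\beta v_i)/N_i}-e^{-(\alpha u_i+\beta v_i)/N_i}\Big),$$
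$$\sum_n\Phi_{n,\mu}(F)q^n=\epsilon(F)\Big[\kappa_1\cdots\kappa_r\sum_{y\in L_F^\vee}q^{Q(y)}e^y\Big]_{L+\mu}.\tag{2}$$
To evaluate the bracket, write $(1-e^{u/N})^{-1}=(1-e^u)^{-1}\sum_{j=0}^{N-1}e^{ju/N}$ and keep the numerator monomials with exponent in $L+\mu$.

**Theorem B.** *If $V$ has Witt index $r$, the value of $C^c_{n,\mu}$ on $D_F$ is $\Phi_{n,\mu}(F)$, for all $n\geq0$, $\mu$ and $F$. Under $e^x\mapsto\mathbf e((x,z))$, the series (2) is a meromorphic Jacobi form of weight $m/2$, index $L$ and type $\rho_L$.*

For hyperbolic manifolds, the poles disappear whenever they possibly can.

**Theorem C.** *Let $V$ be isotropic of signature $(p,1)$ with $p\ge2$, and let $k\ge0$. For a finite rational combination $Z=\sum_{n>0,\mu}a_{n,\mu}C_{n,\mu,[k]}$, the following are equivalent.*

* *(a) $Z$ admits some cap with coefficients in $\mathcal H_k$.*
* *(b) The canonical cap of $Z$, taken modulo $Q$, has coefficients in $\mathcal H_k$.*
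* *(c) For every isotropic line $\ell$ and every harmonic polynomial $h$ of degree $k+1$ on $\ell^\perp/\ell$,*
$$\sum_{n,\mu}a_{n,\mu}\sum_{x\in(L_{n,\mu}\cap\ell^\perp)/(L\cap\ell)}h(x)=0.$$

*If $p=2$ and $k\ge1$, condition (c) is vacuous, and $k!\,\Theta_k$ modulo $Q$ is, up to the choice of orientation, the generating series of [FM11]. Thus Theorem A contains the main theorem of [FM11].*

**Scope.** We treat genus one only. If the Witt index is less than $r$, we do not claim that $H^r_c(X,\mathcal H_k)\to H^r_c(X,\widetilde{\mathcal H}_k)$ is injective, so we do not recover [HZ, FM14]. The toroidal results are of a different nature.

**Sources of ideas.**

* For $r=1$, the function (2) and its cocycle relation are due to Göttsche–Zagier [GZ].
* Products of signs as theta kernels appear in [ABMP, FK].
* Caps built from geometric series go back to Deligne–Mostow [DM].
* The coefficients with poles are modelled on Shintani and Eisenstein cocycles for $GL_n$ [BCG].
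* Adding a positive definite lattice is Borcherds' embedding trick [Bo].

## 2. The boundary

A *flag* $\sigma$ is a possibly empty chain of nonzero isotropic subspaces. Write $\min\sigma$ for its smallest member and $\sigma^\perp$ for the orthogonal complement of its largest member, with $\emptyset^\perp=V$.

We recall the construction of [BS]. For $w\in D$, let $J_w$ be $-1$ on $w$ and $+1$ on $w^\perp$, and put $\|x\|_w^2=(x,J_wx)$. For an isotropic subspace $E$, the geodesic action of $t>0$ moves $w$ by the map that is $t$, $1$, $t^{-1}$ on $E_{\mathbb R}$, $(E+J_wE)^\perp$, $J_wE_{\mathbb R}$ respectively.

The actions for the members of a flag commute. They give a $\Gamma_\sigma$-equivariant principal bundle $D\to e(\sigma)$ with group $A_\sigma=(0,\infty)^\sigma$ and contractible base. The space $\overline D=\bigsqcup_\sigma e(\sigma)$ is covered by the open corners
$$D(\sigma)=D\times^{A_\sigma}(0,\infty]^\sigma=\bigsqcup_{\sigma'\subset\sigma}e(\sigma'),$$
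and $\overline X=\Gamma\backslash\overline D$ is a compact manifold with corners. An intersection of closed faces $Y_E=\overline{e(E)}$ is nonempty exactly when the subspaces form a flag, and it is then contractible.

This describes the Borel–Serre compactification unless $V$ is a sum of hyperbolic planes. In that case we take for $\overline D$ the closure of $D=D'_y$ in the space $\overline{D'}$ attached to $V\oplus\mathbb Qy$, where $Q(y)>0$; compare [FM13]. Lemma 1, applied to $V\oplus\mathbb Qy$, shows that the description above holds for this closure.

For $x\in V$, let $\Omega_x$ be the open union of the $e(\sigma)$ with $x\in\sigma^\perp$.

**Lemma 1.** *Let $n>0$. The closures $\overline{D_x}$, $x\in L_{n,\mu}$, form a locally finite family in $\overline D$, and $\overline{D_x}\subset\Omega_x$. If $x\in\sigma^\perp$, then $D_x$ is $A_\sigma$-stable and*
$$\overline{D_x}\cap D(\sigma)=D_x\times^{A_\sigma}(0,\infty]^\sigma.$$
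*In particular, $\overline{D_x}$ is a submanifold transverse to all strata.*

*Proof.* If $x\perp E$ and $x\perp w$, then $J_wx=x$, so $x\perp J_wE$. The map defining the geodesic action therefore fixes $x$. This proves stability and the formula.

A point of $e(\sigma)$ has neighbourhoods $(T,\infty]^\sigma\cdot B$ with $B\subset D$ compact and $T\geq 1$. Suppose $t\cdot w\in D_x$, with $w\in B$ and $t\in(T,\infty)^\sigma$. For a lattice vector $u$ in the largest member of $\sigma$,
$$|(x,u)|\le\sqrt{2n}\,\|u\|_{t\cdot w}\le\sqrt{2n}\,T^{-1}\|u\|_w .$$
Since $(x,u)\in\mathbb Z$, this forces $x\in\sigma^\perp$ once $T$ is large in terms of $n$ and $B$. Then $w\in D_x$ by stability, so $\|x\|_w^2=2n$. Only finitely many $x$ satisfy this for some $w\in B$. ∎

## 3. Construction of the caps

Suppose we are given subgroups $\mathcal A_\sigma$ of a $\Gamma$-module, with $\gamma\mathcal A_\sigma=\mathcal A_{\gamma\sigma}$, and with $\mathcal A_\sigma\subset\mathcal A_{\sigma'}$ whenever $\sigma'\subset\sigma$. They define a sheaf $\mathcal A$ on $\overline X$. Its sections are the locally constant equivariant functions that take values in $\mathcal A_\sigma$ on $e(\sigma)$. Using only nonempty flags gives a sheaf on $\partial\overline X$. Two examples are $R_\bullet$ and $S_\bullet$, with stalks $R_{\min\sigma}$ and $S_{\min\sigma}$.

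Let $i:\partial\overline X\to\overline X$ be the inclusion. If $\mathcal A$ is a sheaf on $\overline X$ and $\mathcal B\supset i^{-1}\mathcal A$, write $\mathbb H^*(\mathcal A,\mathcal B)$ for the hypercohomology of $[\mathcal A\to i_*\mathcal B]$, placed in degrees $0$ and $1$. This is a mapping cone as in [FM11]. For a $\Gamma$-module $A$ we have $\mathbb H^*(A,A)=H_c^*(X,A)$.

Fix $n$ and $\mu$. Let $\mathcal N_\sigma\subset R$ be spanned by the $e^x$ with $x\in L_{n,\mu}\cap\sigma^\perp$. For $\sigma\ne\emptyset$ it is a module over $\mathbb Z[L\cap\min\sigma]$, and we put
$$\mathcal M_\sigma=\mathcal N_\sigma\big[(1-e^u)^{-1}:0\ne u\in L\cap\min\sigma\big]\subset R_{\min\sigma}.$$
These groups define sheaves $\mathcal N$ on $\overline X$ and $\mathcal M$ on $\partial\overline X$.

We will use the Eichler transformations
$$T_{u,y}(z)=z+(z,u)y-(z,y)u-Q(y)(z,u)u\qquad\big(Q(u)=(u,y)=0\big).$$
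They satisfy $T_{u,y}^s=T_{u,sy}$, and they lie in $\Gamma$ when $y$ is sufficiently divisible.

**Lemma 2.** *If $n\ne0$, then $H^*(\partial\overline X,\mathcal M)=0$.*

*Proof.* It suffices to show that the compactly supported cohomology of each stratum $\Gamma_\sigma\backslash e(\sigma)$ vanishes. By Poincaré duality this is the statement $H_*(\Gamma_\sigma,\mathcal M_\sigma)=0$.

Let $E=\min\sigma$. Let $\Gamma_1\subset\Gamma$ be the subgroup acting trivially on $E$ and on $E^\perp/E$. It is normal in $\Gamma_\sigma$, so it suffices to show $H_*(\Gamma_1,\mathcal M_\sigma)=0$.

Let $A$ be the localization of $\mathbb Z[L\cap E]$ at all $1-e^u$ with $u\neq0$. Then $\mathcal M_\sigma$ is a direct sum of modules $Ae^x$. An element $\gamma\in\Gamma_1$ acts on $Ae^x$ by the scalar $e^{\gamma x-x}\in A$. Since $Q(x)\ne0$, we have $x\notin E$, so there is $y\in E^\perp$ with $(x,y)\ne0$. Hence some $\gamma=T_{u,sy}\in\Gamma_1$, with $u\in E$, moves $x$. For this $\gamma$, the element $1-e^{\gamma x-x}$ is a unit of $A$.

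The subgroup $\Gamma_2\subset\Gamma_1$ acting trivially on $E^\perp$ is central and free abelian, and $\Gamma_1/\Gamma_2$ is abelian. Consider the Hochschild–Serre terms
$$H_i\big(\Gamma_1/\Gamma_2,\ H_j(\Gamma_2,\mathbb Z)\otimes Ae^x\big).$$
On each of them $\gamma$ acts trivially, because it is central in $\Gamma_1/\Gamma_2$. It also acts by the scalar $e^{\gamma x-x}$. So all these terms vanish. ∎

Let $n>0$. The map $\pi:\Omega=\Gamma\backslash\bigsqcup_{x\in L_{n,\mu}}\Omega_x\to\overline X$ is a local homeomorphism, and $\mathcal N=\pi_!\mathbb Z$. By Lemma 1, $\Gamma\backslash\bigsqcup_x\overline{D_x}$ is a compact cooriented submanifold of $\Omega$. It therefore has a Thom class in $H^r_c(\Omega,\mathbb Z)=H^r(\overline X,\mathcal N)$. By Lemma 2, this class lifts uniquely to $\mathbb H^r(\mathcal N,\mathcal M)$.

**Definition.** For $n>0$, let $\widehat C_{n,\mu}\in\mathbb H^r(R,R_\bullet)$ be the image of this lift. Let $C^c_{n,\mu}$ be its further image in $\mathbb H^r(\mathcal R,\mathcal R)=H^r_c(X,\mathcal R)$. For $n<0$ put $\widehat C_{n,\mu}=0$.

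Concretely, triangulate $\overline X$ compatibly with the strata and transversally to the cycle. The lift is represented by a pair $(\xi,\eta)$. Here $\xi(s)=\sum_x(\overline{D_x}\cdot s)e^x$ on $r$-simplices $s$, and $\eta$ is an $\mathcal M$-valued cochain on $\partial\overline X$ with $\delta\eta=\xi|_{\partial\overline X}$. Passing to dual cells turns $\xi$ into the special cycle and $\eta$ into a chain on the boundary that closes it up. This proves Theorem A(1).

## 4. Restriction and the constant term

Let $P$ be a positive definite even unimodular lattice. For $L\oplus P$ we use the group $\Gamma_{L\oplus P}\supset\Gamma$. The inclusion $D\subset D^{L\oplus P}$ commutes with $A_\sigma$ for every flag $\sigma$ in $V$. It therefore extends to a map $\iota:\overline D\to\overline D{}^{L\oplus P}$ that preserves the labels of strata.

For $E\subset V$ we have $R_E^{L\oplus P}=\bigoplus_{y\in P}R_Ee^y$. Pulling back and taking the coefficient of $e^y$ gives maps
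$$\operatorname{res}_y:\mathbb H^r(R^{L\oplus P},R_\bullet^{L\oplus P})\to\mathbb H^r(R,R_\bullet).$$
For $L\oplus P\oplus P'$ they satisfy $\operatorname{res}_{y+y'}=\operatorname{res}_y\operatorname{res}_{y'}$.

**Lemma 3.** *For $y\neq0$, the class $\widehat C_{0,\mu}:=\operatorname{res}_y\widehat C^{L\oplus P}_{Q(y),\mu}$ is independent of $(P,y)$. For all $n\ge0$ and $y\in P$,*
$$\operatorname{res}_y\widehat C^{L\oplus P}_{n,\mu}=\widehat C_{n-Q(y),\mu}.\tag{3}$$

*Proof.* First let $n>0$ and $n'=n-Q(y)\ne0$. The $e^y$-summands of the pullbacks of $\mathcal N$ and $\mathcal M$ are the corresponding sheaves for $(L,n',\mu)$.

Let $x\in L_{n',\mu}$. By Lemma 1, $\iota^{-1}(\overline{D_{x+y}})$ is $\overline{D_x}$ if $n'>0$, and is empty if $n'<0$. The section defining $D_{x+y}$ restricts to the section defining $D_x$. So the $e^y$-component of the pulled-back Thom class is the Thom class if $n'>0$, and zero if $n'<0$. Lifts are unique by Lemma 2, and (3) follows in this case.

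Now take two pairs $(P,y)$ and $(P',y')$ with $y,y'\neq0$. Compute $\operatorname{res}_{y+y'}\widehat C^{L\oplus P\oplus P'}_{Q(y)+Q(y'),\mu}$ in two steps, in either order, using the case just proved for the first step. This gives the independence, and hence (3) for all $n>0$. Finally, for any $y\in P$ and $0\ne y'\in P'$,
$$\operatorname{res}_y\widehat C^{L\oplus P}_{0,\mu}=\operatorname{res}_{y+y'}\widehat C^{L\oplus P\oplus P'}_{Q(y'),\mu}=\widehat C_{-Q(y),\mu}.\qquad∎$$

We define $C^c_{0,\mu}$ to be the image of $\widehat C_{0,\mu}$ in $H^r_c(X,\mathcal R)$.

## 5. Forgetting the caps

For an isotropic subspace $U$ put $S_{<U}=\sum_{U'\subsetneq U}S_{U'}$. Choose a vector space complement $G_U$ of $S_{<U}$ in $S_U$. The next lemma is a form of the usual polar decomposition; compare [BV].

**Lemma 4.** *We have $\mathcal S=\bigoplus_UG_U$ and $S_E=\bigoplus_{U\subset E}G_U$.*

*Proof.* Only directness needs proof. Suppose $\sum f_{U'}=0$ with $f_{U'}\in G_{U'}$, and let $U$ be maximal with $f_U\ne0$. Write $V=U\oplus C$, and let $K$ be the fraction field of $\operatorname{Sym}C$. For $U''\subset U$, let $A_{U''}$ be $\operatorname{Sym}U$ with the nonzero vectors of $U''$ inverted.

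Expand by degree in $U$, using $(u+c)^{-1}=\sum_{j\ge0}(-u)^jc^{-j-1}$ for $u\in U$ and $0\neq c\in C$. The homogeneous components of $f_{U'}$ lie in $K\otimes A_{U\cap U'}$. By maximality, $U\cap U'\ne U$ for every other $U'$ that occurs.

The element $f_U\in\operatorname{Sym}C\otimes A_U$ has finitely many components, so it lies in $K\otimes\sum_{U''\subsetneq U}A_{U''}$. Applying a linear projection $K\to\operatorname{Sym}C$ gives $f_U\in S_{<U}$, a contradiction. ∎

**Proposition 5.** *The natural map $\mathbb H^*(S,S_\bullet)\to H^*_c(X,\mathcal S)$ is an isomorphism.*

*Proof.* The quotient complex $[\mathcal S/S\to i_*(\mathcal S/S_\bullet)]$ is quasi-isomorphic to its kernel $\mathcal K$. The stalk of $\mathcal K$ is $\mathcal S/S$ in the interior and $S_{\min\sigma}/S$ on $e(\sigma)$. We must show that $H^*(\overline X,\mathcal K)=0$.

Filter $\mathcal S$ by the submodules $\sum_{\dim U\le j}S_U$. For $U\neq0$, let $\Omega^U\subset\overline D$ be the open union of the $e(\sigma)$ such that every member of $\sigma$ contains $U$. By Lemma 4, the cohomology of a graded piece of $\mathcal K$ is a sum of groups
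$$H_c^*(\Gamma_U\backslash\Omega^U,\ S_U/S_{<U}).$$

Partition $\Omega^U$ into the sets $e(\sigma)\cup e(\sigma\cup\{U\})$, where $\sigma$ runs over the flags, including the empty one, whose members strictly contain $U$. The union of the pieces with $|\sigma|\le l$ is open for each $l$. So it suffices to treat each piece.

By the description of the corners, the quotient of a piece by its stabilizer is a bundle over $\Gamma_{\sigma\cup\{U\}}\backslash e(\sigma\cup\{U\})$ with fibre $(0,\infty]$. A half-open interval has no compactly supported cohomology. Hence neither does this bundle, for any local system. ∎

Compose the inverse of this isomorphism with the projection $\mathbb H^r(S,S_\bullet)\to H^r(\overline X,S)$. The resulting map has the properties stated in Theorem A(3).

## 6. A modular symbol with values in Jacobi forms

In §§6–7 we assume that $V$ has Witt index $r$. The nonempty flags form a spherical building $\mathcal T$ of dimension $r-1$, which is the nerve of the cover $\{Y_E\}$. Its maximal flags are called *chambers*.

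By the Solomon–Tits theorem [AB, Ch. 4], $H_*(\overline D,\partial\overline D)$ is concentrated in degree $r$. There it equals the group $\mathrm{St}$ of reduced $(r-1)$-cycles of $\mathcal T$. Moreover, the apartments containing any given chamber form a basis of $\mathrm{St}$. Hence
$$H^r_c(X,A)=\operatorname{Hom}_\Gamma(\mathrm{St},A)\tag{4}$$
for every $\Gamma$-module $A$.

Write $E\in F$ if $E$ is a nonzero isotropic subspace spanned by vertices of the frame $F$. These subspaces form an apartment, and all apartments arise in this way. The closure $\overline{D_F}$ is the union of the cubes $[1,\infty]^\sigma\cdot\langle u_i-v_i\rangle_i$ over the chambers $\sigma$ of the apartment. Its class $[F]\in\mathrm{St}$ is a fundamental cycle of the apartment.

For $y\in V_{\mathbb R}$ orthogonal to no vertex of $F$, put
$$\chi_F(y)=\epsilon(F)\prod_{i=1}^r\frac{\operatorname{sgn}(y,u_i)+\operatorname{sgn}(y,v_i)}2 .$$
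This vanishes unless $Q(y)>0$. On $D_F$, the section defining $D_y$ has coordinates $t_i(y,u_i)-t_i^{-1}(y,v_i)$. So for $Q(y)>0$ the intersection number is
$$D_y\cdot D_F=\chi_F(y).\tag{5}$$

Call $a\in V_{\mathbb R}$ *generic* if it is orthogonal to no nonzero rational vector. Expand $(1-e^u)^{-1}$ as $\sum_{j\ge0}e^{ju}$ if $(u,a)>0$, and as $-\sum_{j<0}e^{ju}$ otherwise. This embeds $\mathcal R$ in the ring of formal sums $\sum c_xe^x$ that have, for each real $T$, only finitely many terms with $(x,a)<T$. Write $f_{x,a}$ for the coefficient of $e^x$ in the expansion of $f$. The following properties are immediate.

* **(E1)** For fixed $f$ and $a$, we have $f_{x,a}=0$ when $(x,a)$ is sufficiently negative.
* **(E2)** $(\gamma f)_{\gamma x,\gamma a}=f_{x,a}$.
* **(E3)** If $f\in\mathcal M_E$, then $f_{x,a}=0$ unless $x\in L_{n,\mu}\cap E^\perp$, and $f_{x,a}$ depends on $a$ only through $(a,\cdot)|_E$.

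Expanding each $\kappa_i$ in (2) gives
$$\Phi_{n,\mu}(F)_{x,a}=\lim_{t\downarrow0}\chi_F(x+ta)\qquad(x\in L_{n,\mu}),\tag{6}$$
and all other coefficients vanish.

**Lemma 6.** *The assignment $[F]\mapsto\Phi_{n,\mu}(F)$ defines an element of $\operatorname{Hom}_\Gamma(\mathrm{St},\mathcal R)$. With $\mathcal M(F)=\sum_{E\in F}\mathcal M_E$, we have*
$$\Phi_{n,\mu}(F)\equiv{\sum_x}'\chi_F(x)e^x\pmod{\mathcal M(F)},\tag{7}$$
*where the sum runs over the $x\in L_{n,\mu}$ orthogonal to no vertex of $F$.*

*Proof.* Multiply out (2). Suppose a term uses one of the first three summands of $\kappa_i$ for $i$ in a nonempty set $I$. Then it lies in $\mathcal M_E$, where $E$ is spanned by a suitable choice of $u_i$ or $v_i$ for each $i\in I$. The remaining terms give the sum in (7). In particular $\Phi_{n,\mu}(F)\in\mathcal R$. Equivariance is clear.

Suppose $\sum c_j[F_j]=0$. By (6), it suffices to show that $\sum c_j\chi_{F_j}(y)=0$ for every $y$ orthogonal to no vertex of any $F_j$. This sum is locally constant in $y$, so we may assume that $y$ is rational. We may also assume $Q(y)>0$.

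Let $Y$ be the union of the faces $Y_E$ with $E\not\subset y^\perp$. It contains every $\partial\overline{D_{F_j}}$, and it misses $\overline{D_y}$ by Lemma 1. The group $H_r(\overline D,Y)$ consists of the reduced $(r-1)$-cycles of a subcomplex of $\mathcal T$, so it injects into $\mathrm{St}$. Hence $\sum c_j\overline{D_{F_j}}=0$ in $H_r(\overline D,Y)$. Now intersect with $\overline{D_y}$ and use (5). ∎

**Lemma 7.** *Substitute $e^x=\mathbf e((x,z))$ in (2). After multiplication by $\prod_i(1-e^{u_i})(1-e^{v_i})$, the series converges locally uniformly on the region where $|\operatorname{Im}(z,u)|<\operatorname{Im}\tau$ for all vertices $u$. The series (2) continues to a meromorphic function $\theta_\mu(\tau,z)$ satisfying, for $\lambda,\lambda'\in L$,*
$$\theta_\mu(\tau,z+\lambda\tau+\lambda')=\mathbf e\big(-Q(\lambda)\tau-(\lambda,z)\big)\,\theta_\mu(\tau,z),\qquad\theta_\mu(\tau+1,z)=\mathbf e(Q(\mu))\,\theta_\mu(\tau,z),$$
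$$\theta_\mu\Big(-\frac1\tau,\frac z\tau\Big)=\tau^{m/2}\,\mathbf e\Big(\frac{Q(z)}\tau\Big)\frac{\mathbf e((r-p)/8)}{\sqrt{|L^\vee/L|}}\sum_\nu\mathbf e(-(\mu,\nu))\,\theta_\nu(\tau,z).\tag{8}$$

*Proof.* Convergence is clear from (2). Put $a=\operatorname{Im}z/\operatorname{Im}\tau$. For generic $a$ in the stated region, (6) shows that (2) equals
$$\sum_{x\in L+\mu}\chi_F(x+a)\,q^{Q(x)}\mathbf e((x,z)).\tag{9}$$
We will see that (9) is a single meromorphic function for all generic $a$. The first two transformation laws then follow by reindexing.

Kronecker's identity [Za, §3] states that, with $\vartheta$ the odd Jacobi theta function,
$$\kappa(\tau;s,t):=\sum_{\alpha,\beta\in\mathbb Z}\frac{\operatorname{sgn}\big(\alpha+\frac{\operatorname{Im}t}{\operatorname{Im}\tau}\big)+\operatorname{sgn}\big(\beta+\frac{\operatorname{Im}s}{\operatorname{Im}\tau}\big)}2\,q^{\alpha\beta}\mathbf e(\alpha s+\beta t)=\frac i{2\pi}\frac{\vartheta'(0)\vartheta(s+t)}{\vartheta(s)\vartheta(t)}.$$
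It is usually stated in one strip. Both sides have the same quasi-periodicity, so it holds whenever the two ratios of imaginary parts are not integers. It implies
$$\kappa(-1/\tau;s/\tau,t/\tau)=\tau\,\mathbf e(st/\tau)\,\kappa(\tau;s,t).$$

First let $L=\mathbb Zu+\mathbb Zv$ with $(u,v)=N$ and $\epsilon(F)=1$. Put $s=(u,z)$ and $t=(v,z)$, so that $Q(z)=st/N$. From (9),
$$\theta_0=\kappa(N\tau;s,t),\qquad\sum_\nu\theta_\nu=\kappa\Big(\frac\tau N;\frac sN,\frac tN\Big),\qquad\theta_\mu(\tau,z)=q^{Q(\mu)}\mathbf e((\mu,z))\,\theta_0(\tau,z+\mu\tau).$$
The first two formulas give (8) for $\mu=0$. Replacing $z$ by $z-\mu$ and using the third gives (8) for all $\mu$.

In general, let $K=\bigoplus_i(\mathbb Zu_i+\mathbb Zv_i)\oplus L_F\subset L$. For $K$, the sum (9) is a product of $r$ functions of the kind just treated and a positive definite theta function. So the lemma holds for $K$.

The function $\theta_\mu$ for $L$ is the sum of the functions for $K$ over $\mu'\in(L+\mu)/K$. For $\nu\in K^\vee$, the sum $\sum_{\mu'}\mathbf e(-(\mu',\nu))$ equals $[L:K]\,\mathbf e(-(\mu,\nu))$ if $\nu\in L^\vee$, and is zero otherwise. Since $|K^\vee/K|=[L:K]^2|L^\vee/L|$, this gives (8) for $L$. ∎

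## 7. Proof of Theorem B

We show that a $\Gamma$-equivariant modular symbol is determined by the congruence (7).

Fix $x\in V$ with $Q(x)\ne0$. The *depth* of a chamber $(E_1\subset\dots\subset E_r)$ is the largest $j\ge0$ with $E_j\subset x^\perp$, where $E_0=0$. A cycle has depth at most $j$ if all its chambers do. A frame has *type $l$* if the vertices orthogonal to $x$ are exactly $u_1,\dots,u_l$.

**Lemma 8.** *A cycle $c\in\mathrm{St}$ of depth at most $j$ is an integer combination of frames of types at most $j$.*

*Proof.* Fix a chamber $\sigma'=(E_i')$, and let $g\in SO(V)(\mathbb Q)$. An apartment containing $g\sigma'$ contains exactly one chamber opposite to $g\sigma'$. By Solomon–Tits, $c$ is therefore a combination of the apartments spanned by $g\sigma'$ and those chambers $\sigma=(E_i)$ of $c$ that are opposite to $g\sigma'$. Such an apartment has a frame with
$$\mathbb Qu_i=E_i\cap(gE'_{i-1})^\perp,\qquad\mathbb Qv_i=gE'_i\cap E_{i-1}^\perp .$$

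The group $SO(V)$ is connected and has Zariski dense rational points, and oppositeness is an open condition on $g$. Let $\sigma$ have depth $l$ and be opposite to some $g\sigma'$. It suffices to show that each of the open conditions $(x,u_i)\ne0$ for $i>l$, and $(x,v_i)\ne0$ for all $i$, holds for some $g$. If $T$ stabilizes $\sigma$, then replacing $g$ by $Tg$ moves the frame by $T$.

The maps $T_{e,v_i}$ with $e\in E_{i-1}$ stabilize $\sigma$ and send $u_i$ to $u_i-N_ie$. These images span $E_i$, which is not contained in $x^\perp$ for $i>l$.

Let $W_i=\langle u_1,v_1,\dots,u_i,v_i\rangle^\perp$. The maps $T_{u_i,y}$ with $y\in E_{i-1}+W_i$ stabilize $\sigma$ and send $v_i$ to $v_i+N_i(y-Q(y)u_i)$. If $x$ were orthogonal to all these images, it would be orthogonal to $v_i$ and to $E_{i-1}+W_i$. Then $x$ would lie in the isotropic subspace $E_{i-1}+\mathbb Qv_i$, contradicting $Q(x)\ne0$. ∎

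**Lemma 9.** *Let $n\neq0$. If $\Psi\in\operatorname{Hom}_\Gamma(\mathrm{St},\mathcal R)$ satisfies $\Psi(F)\in\mathcal M(F)$ for all frames $F$, then $\Psi=0$.*

*Proof.* Fix $x\in L_{n,\mu}$ and a generic $a$. By (E3) it suffices to show that $\Psi(c)_{x,a}=0$ for all $c$. We use induction on the depth $j$ of $c$. By Lemma 8 we may assume that $c=[F]$ with $F$ of type $j$. For $j=0$ the claim follows from (E3).

Let $j>0$ and $E=\langle u_1,\dots,u_j\rangle$. Choose $y\in E^\perp$ with $(x,y)\ne0$ and $T_{u_1,y}\in\Gamma$. For $s\in\mathbb Z$ put
$$\gamma=T_{u_1,sy},\qquad x'=\gamma^{-1}x=x+s(x,y)u_1 .$$
For large $|s|$, the vertices of $F$ orthogonal to $x'$ are again exactly $u_1,\dots,u_j$. Hence the chambers of $F$ and of $\gamma F$ have depth at most $j$, with equality only for those containing $E$.

The element $\gamma$ acts trivially on $E$ and on $E^\perp/E$, so it fixes every chamber containing $E$. Thus $[F]-\gamma[F]$ has depth less than $j$. By induction and (E2),
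$$\Psi(F)_{x,a}=(\gamma\Psi(F))_{x,a}=\Psi(F)_{x',\gamma^{-1}a}.$$

Write $\Psi(F)$ as a sum of elements of $\mathcal M_{E'}$ with $E'\in F$. By (E3), only the terms with $E'\subset E$ contribute to the coefficient of $e^{x'}$. Since $a$ and $\gamma^{-1}a$ define the same functional on $E$, (E3) gives
$$\Psi(F)_{x,a}=\Psi(F)_{x',a}.$$
Let $|s|\to\infty$, with the sign chosen so that $(x',a)\to-\infty$. By (E1) the right side vanishes. ∎

*Proof of Theorem B.* Let $n>0$. Restrict the class in $\mathbb H^r(\mathcal N,\mathcal M)$ to $\overline{D_F}$, and map the coefficients to $\mathcal R/\mathcal M(F)$.

The boundary of $\overline{D_F}$ meets only the strata of flags in $F$, so this map kills $\mathcal M$. It also kills $e^x$ whenever $x$ is orthogonal to a vertex. For every other $x$, the set $\Omega_x$ misses $\partial\overline{D_F}$, and the Thom class contributes $(D_x\cdot D_F)e^x$.

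By (5), $C^c_{n,\mu}(F)$ therefore satisfies the congruence (7). Lemma 9, applied to $C^c_{n,\mu}-\Phi_{n,\mu}$, shows that the two are equal.

For $n=0$, note that $F$ is also a frame of $L\oplus P$, with the same flat. By (2),
$$\Phi^{L\oplus P}_{n,\mu}(F)=\sum_{y\in P}\Phi_{n-Q(y),\mu}(F)e^y.$$
Take $y\neq0$ and $n=Q(y)$, and compare with (3). This gives $C^c_{0,\mu}(F)=\Phi_{0,\mu}(F)$. The Jacobi property is Lemma 7. ∎

## 8. Proof of Theorem A(2)

**Witt index $r$.** Each term of (2) has at most $r$ denominators, so $\Theta_k=0$ for $k<-r$. By Lemma 7 we may take Laurent coefficients at $z=0$ term by term. By Theorem B, the value of (1) on $F$ is then the part of degree $k$ in $z$ of
$$\exp\big(-\mathcal E_2(\tau)Q(z)/12\big)\sum_\mu\theta_\mu\Big(\tau,\frac z{2\pi i}\Big)\mathfrak e_\mu .$$

Since $\mathcal E_2(-1/\tau)=\tau^2\mathcal E_2(\tau)+12\tau/(2\pi i)$, the first factor cancels the exponential factor in (8). So the part of degree $k$ transforms with weight $k+m/2$. It is holomorphic and has no negative powers of $q$.

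By (4), evaluations on frames separate $H^r_c(X,\mathcal S^k)$. The space $\mathrm{Mod}_{k+m/2}(\rho_L)$ is finite-dimensional, so its elements are determined by finitely many Fourier coefficients. This proves (1).

**General case.** Let $P$ be positive definite, even and unimodular, of rank at least $r+3$. Then $L\oplus P$ has Witt index $r$, so the theorem holds for it. By Proposition 5 we may regard all classes as elements of $\mathbb H^r(S,S_\bullet)$, for either lattice.

Pull back by $\iota$ and apply the ring maps $S_E^{L\oplus P}\to S_E$, for $E\subset V$, that send $P$ to zero. These maps send $Q$ to $Q$. By (3), they send $\Theta_k^{L\oplus P}$ to $\theta_P\Theta_k$, where $\theta_P=\sum_{y\in P}q^{Q(y)}$.

Hence $\Theta_k=0$ for $k<-r$. Moreover, if $f$ denotes the series in (1), then $\theta_Pf$ is a holomorphic modular form of weight $k+(m+\operatorname{rk}P)/2$. So the coefficients of $f$ span a finite-dimensional space, and $f$ is a meromorphic modular form of weight $k+m/2$. It is holomorphic at the cusp and has poles at most at the zeros of $\theta_P$.

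Take for $P$ a sum of copies of the $\mathrm E_8$ lattice, and then a sum of copies of the Leech lattice. The theta series are powers of $\mathcal E_4$ and of $\mathcal E_4^3-720\Delta$, which have no common zero. Therefore $f$ is holomorphic. ∎

## 9. Proof of Theorem C

**The equivalences.** Represent the canonical lift of $Z$, modulo $Q$, by a pair $(\xi,\eta)$ as in §3. The cocycle $\xi$ has values in $\mathcal H_k$. On $e(\ell)$, the $0$-cochain $\eta$ has values in $(S_\ell/Q)^k\supset\mathcal H_k$. Since $\delta\eta=\xi$, the class of $\eta$ modulo $\mathcal H_k$ is constant on $e(\ell)$.

Let $u$ generate $L\cap\ell$. By Lemma 4, $\mathcal S/S=\bigoplus_\ell S_\ell/S$. So this constant is, up to sign, the polar part at $\ell$ of the value of the class on a geodesic ending at $\ell$. By Theorem B it is a nonzero multiple of $A/u$, where
$$A=\sum_{n,\mu}a_{n,\mu}\sum_{x\in(L_{n,\mu}\cap\ell^\perp)/\mathbb Zu}x^{k+1}.$$

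We have $A/u\in S+QS_\ell$ exactly when $A\in(u,Q)$. This says that the image of $A$ in $\operatorname{Sym}^{k+1}(\ell^\perp/\ell)$ is divisible by the quadratic form, which is condition (c). Thus (b) and (c) are equivalent. Clearly (b) implies (a).

Assume (a), so that $\xi|_{\partial\overline X}=\delta\eta'$ with $\eta'$ valued in $\mathcal H_k$. On $e(\ell)$, the difference $\eta-\eta'$ is a $\Gamma_\ell$-invariant element of degree $k$ in
$$S_\ell/Q=\operatorname{Sym}(\ell^\perp)[u^{-1}].$$
The Eichler transformations in $\Gamma_\ell$ act by $x\mapsto x-(x,y)u$, with $y$ running over a full lattice in $\ell^\perp/\ell$. Their ring of invariants is $\mathbb Q[u^{\pm1}]$. So $\eta-\eta'\in\mathbb Qu^k\subset\mathcal H_k$, which gives (b).

By (2), the constant term of $\Theta_k$ is polynomial for $k\ge0$. By (4), $H^1_c(X,\mathcal H_k)$ injects into $H^1_c(X,\widetilde{\mathcal H}_k)$. So whenever (c) holds for every $C_{n,\mu,[k]}$, Theorem A gives a modular form with values in $H^1_c(X,\mathcal H_k)$.

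**Signature (2,1).** Let $k\ge1$. There is no nonzero harmonic polynomial of degree $k+1$ on a line, so (c) holds. It remains to compare the caps.

Let $C_x$ end at a point $c$ of the boundary circle $X_\ell$. Let $\gamma$ be the positive generator of $\Gamma_\ell$, and put $\lambda=\gamma^{-1}x-x\in\ell$. The arc from $c$ to $\gamma c$ with coefficient $w$ has boundary $c\otimes(\gamma^{-1}-1)w$.

In [FM11, §3], the cap is the unique $w\in\mathcal H_k$ with
$$(\gamma^{-1}-1)w=x^k\qquad\text{and}\qquad\int_0^1w(\gamma^tz_0)\,dt=0,$$
where $z_0$ spans the other isotropic line in $x^\perp$.

By Lemma 2, our cap is the solution in $\mathcal M_\ell$ of $(\gamma^{-1}-1)w=e^x$, namely $w=e^x/(e^\lambda-1)$. In terms of Bernoulli polynomials,
$$k!\,w^{(k)}=\frac{\lambda^k\,B_{k+1}(x/\lambda)}{k+1}.$$
Along $\gamma^tz_0$, the function $\lambda$ is constant and $x/\lambda=t$. Since $\int_0^1B_{k+1}(t)\,dt=0$, the two caps agree.

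For $n=0$, formula (2) gives a sum of boundary circles. If $(L+\mu)\cap\ell=(h+\mathbb Z)u$ with $0\le h<1$, the circle $X_\ell$ has coefficient
$$k!\Big(\frac{e^{hu}}{1-e^u}\Big)^{(k)}=-\frac{B_{k+1}(h)}{k+1}u^k .$$
This is the constant term in [FM11, §7]. ∎

**Example 1.** Let $L=\mathbb Zu\oplus\mathbb Zv\oplus\mathbb Zy$ with $u,v$ isotropic, $(u,v)=1$, $y\perp u,v$ and $Q(y)=1$. Then $Q=uv+y^2/4$ in $S$, and
$$\kappa_1=-\frac1u-\frac1v-\frac{\mathcal E_2}{12}(u+v)+\cdots.$$
Put $\theta=\sum_jq^{j^2}$. For $\mu=0$, the part of degree $1$ of (2) is, modulo $Q$,
$$\pm2(u+v)\Big(q\frac{d\theta}{dq}-\frac{\mathcal E_2\theta}{24}\Big).$$
This is a multiple of the Serre derivative of $\theta$, a noncuspidal form of weight $5/2$.

**Example 2.** Let $L$ be the even unimodular lattice of signature $(9,1)$. The sums in (c) are coefficients of harmonic theta series of $\mathrm E_8$, which are cusp forms of level one and weight $k+5$.

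For $k=1,3,5,9$ these vanish. So on these hyperbolic $9$-manifolds the theorem of [FM11] holds with the finite-dimensional coefficients $\mathcal H_k$.

For $k=7$ one of these theta series is $\Delta$, so $C_{1,0,[7]}$ has no cap with coefficients in $\mathcal H_7$. The poles in Theorem A therefore cannot be avoided.

## References

[AB] P. Abramenko, K. Brown, *Buildings: Theory and Applications*, Springer GTM 248, 2008.

[ABMP] S. Alexandrov, S. Banerjee, J. Manschot, B. Pioline, Indefinite theta series and generalized error functions, *Selecta Math.* 24 (2018).

[AS] C. Alfes-Neumann, M. Schwagenscheidt, Shintani theta lifts of harmonic Maass forms, *Trans. Amer. Math. Soc.* 374 (2021).

[BCG] N. Bergeron, P. Charollois, L. García, Cocycles de groupe pour $GL_n$ et arrangements d'hyperplans, arXiv:2301.09118.

[BFIL] J. H. Bruinier, J. Funke, Ö. Imamoğlu, Y. Li, Modularity of generating series of winding numbers, *Res. Math. Sci.* 5 (2018).

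[Bo] R. Borcherds, Automorphic forms with singularities on Grassmannians, *Invent. Math.* 132 (1998).

[Br] R. Branchereau, Theta correspondence and the Borisov–Gunnells relations, arXiv:2602.01473.

[BS] A. Borel, J.-P. Serre, Corners and arithmetic groups, *Comment. Math. Helv.* 48 (1973).

[BV] M. Brion, M. Vergne, Arrangement of hyperplanes I, *Ann. Sci. École Norm. Sup.* 32 (1999).

[DM] P. Deligne, G. D. Mostow, Monodromy of hypergeometric functions and non-lattice integral monodromy, *Publ. Math. IHÉS* 63 (1986).

[FK] J. Funke, S. Kudla, Theta integrals and generalized error functions, II, arXiv:1708.02969.

[FM06] J. Funke, J. Millson, Cycles with local coefficients for orthogonal groups and vector-valued Siegel modular forms, *Amer. J. Math.* 128 (2006).

[FM11] J. Funke, J. Millson, Spectacle cycles with coefficients and modular forms of half-integral weight, arXiv:1108.5309.

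[FM13] J. Funke, J. Millson, Boundary behaviour of special cohomology classes arising from the Weil representation, *J. Inst. Math. Jussieu* 12 (2013).

[FM14] J. Funke, J. Millson, The geometric theta correspondence for Hilbert modular surfaces, *Duke Math. J.* 163 (2014).

[GT] F. Greer, S. Tayou, Modularity of special cycles on Shimura varieties: a survey, arXiv:2603.01251.

[GZ] L. Göttsche, D. Zagier, Jacobi forms and the structure of Donaldson invariants for 4-manifolds with $b_+=1$, *Selecta Math.* 4 (1998).

[HZ] F. Hirzebruch, D. Zagier, Intersection numbers of curves on Hilbert modular surfaces and modular forms of Nebentypus, *Invent. Math.* 36 (1976).

[KM] S. Kudla, J. Millson, Intersection numbers of cycles on locally symmetric spaces and Fourier coefficients of holomorphic modular forms in several complex variables, *Publ. Math. IHÉS* 71 (1990).

[Za] D. Zagier, Periods of modular forms and Jacobi theta functions, *Invent. Math.* 104 (1991).
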